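\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Fix}{Fix}

\title{\bfseries Closed geodesics obey the Chebotarev law\\ in negatively curved 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
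\maketitle

\begin{abstract}
The closed geodesics of a closed negatively curved 3-manifold $M$ are a classical analogue of the primes, and their Chebotarev law is known for unramified covers. We prove it for branched covers: if $Z$ is a finite union of closed geodesics, or any geodesic graph, then the closed geodesics, ordered by length, are equidistributed in every finite quotient of $\pi_1(M-Z)$. We also prove that, in every closed negatively curved manifold of dimension at least three, all but an exponentially small proportion of the closed geodesics are simple. It follows that the closed geodesics of a generic negatively curved metric on $M$ form a Chebotarev link in the sense of Mazur and McMullen, and that every negatively curved metric admits a Chebotarev link of closed geodesics. The proofs use a Markov section with a locus that resembles the escape locus of Ueki but cuts across both the stable and the unstable foliation.
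\end{abstract}

{\small\tableofcontents}

\part{Statements and background}

\section{Introduction}

\subsection{The Chebotarev law}

\begin{dfn}\label{dfn.law}
Let $K_1,K_2,\dots$ be pairwise disjoint oriented knots in a closed connected 3-manifold $M$, and write $L_n=K_1\cup\dots\cup K_n$. A homomorphism $\rho$ from $\pi_1(M-L_n)$ onto a finite group $G$ assigns to each later knot $K_j$ a conjugacy class $\rho(K_j)$ of $G$, its \emph{Frobenius class}. The sequence \emph{obeys the Chebotarev law} if, for all $n$ and $\rho$ and every conjugacy class $\cC\subset G$, the indices $j$ with $\rho(K_j)=\cC$ have natural density $\#\cC/\#G$. Its union is then a \emph{Chebotarev link}.
\end{dfn}

The notion goes back to Mazur \cite{Maz}. McMullen \cite{McM} established the law for the closed orbits of mixing pseudo-Anosov flows, and Ueki \cite{U} established it for the modular knots, ordered by the trace. In these examples the knots are the closed orbits of a flow on the 3-manifold itself.

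A negatively curved manifold carries a family of closed curves that requires no choice of a flow. Throughout, a \emph{closed geodesic} is primitive and oriented, $\ell(\gamma)$ is its length, and $h$ is the topological entropy of the geodesic flow. The comparison of closed geodesics with primes rests on the theorem of Margulis \cite{Mar},
\begin{equation}\label{eq.margulis}
\#\{\gamma\mid \ell(\gamma)\le T\}\sim \frac{e^{hT}}{hT},
\end{equation}
and on the equidistribution of closed geodesics in the finite quotients of $\pi_1(M)$, due to Sunada \cite{Su}, Parry and Pollicott \cite{PP86}, and Adachi and Sunada \cite{AS}.

Those results concern unramified covers, whereas Definition \ref{dfn.law} concerns branched covers, as does the Chebotarev theorem over $\mathbb{Q}$. For closed geodesics the ramified case has remained open. To our knowledge it was unknown even for the parity of the linking number with one geodesic knot in a hyperbolic 3-manifold. We have not seen it printed as a conjecture; it is the case that the two groups of results above leave out.

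The obstacle is that the geodesic flow lives on the 5-manifold $T^1M$. Removing a knot from $M$ removes all the vectors based on it. That set is not invariant, and a dense set of orbits runs into it. The Frobenius class is therefore not given by a continuous cocycle over the flow. This article settles the ramified case.

\subsection{The ramified law}

A \emph{geodesic graph} is a finite union of compact geodesic segments. A finite union of closed geodesics is one, and every tame link is isotopic to one. All metrics are of class $C^\infty$.

\begin{thmA}[Precise form in Theorem \ref{thm.count}]\label{thmA}
Let $M$ be a closed connected 3-manifold of negative curvature, let $Z\subset M$ be a geodesic graph, and let $\rho$ be a homomorphism from $\pi_1(M-Z)$ onto a finite group $G$. For every conjugacy class $\cC\subset G$,
\[
\#\{\gamma\mid \ell(\gamma)\le T,\ \gamma\cap Z=\emptyset,\ \rho(\gamma)=\cC\}\sim\frac{\#\cC}{\#G}\cdot\frac{e^{hT}}{hT}.
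\]
The number of closed geodesics of length at most $T$ that meet $Z$ is $O(e^{h'T})$ for some $h'<h$.
\end{thmA}

No pinching is assumed, and no character of $G$ is exceptional. Reducing the abelianization of a link group modulo an integer gives the following special case.

\begin{corA}
Let $M$ be as above and an integral homology sphere, and let $Z$ be an oriented link of $n$ closed geodesics or geodesic polygons. For every $k\ge1$, the linking numbers of the closed geodesics with the components of $Z$ are equidistributed in $(\Z/k\Z)^n$ for the ordering by length.
\end{corA}

\subsection{Simple geodesics and geodesic links}

Definition \ref{dfn.law} asks for knots, so we need simple geodesics. Problem 3.16 of the list \cite{K3} asks whether a closed hyperbolic 3-manifold has infinitely many of them. Luo and Markovi\'c \cite{LM} answered it by showing that most closed geodesics are simple in a closed hyperbolic manifold of dimension at least three; see also Han and Yang \cite{HY} for finite volume. The proof in \cite{LM} estimates the Liouville measure, which in variable curvature does not govern the count by length. We remove the assumption of constant curvature.

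\begin{thmA}[Theorem \ref{thm.simple}]\label{thmC}
In a closed negatively curved manifold of dimension at least three, the number of closed geodesics of length at most $T$ that are not simple is $O(e^{h'T})$ for some $h'<h$.
\end{thmA}

\begin{thmA}[Section \ref{sec.links}]\label{thmD}
Let $M$ be a closed connected 3-manifold.
\begin{enumerate}
\item For a residual set of negatively curved metrics on $M$, the unoriented closed geodesics are pairwise disjoint knots. Listed by length, they obey the Chebotarev law for almost every choice of their orientations.
\item For every negatively curved metric on $M$, and in particular for a hyperbolic one, some sequence of disjoint simple closed geodesics of increasing lengths obeys the Chebotarev law.
\end{enumerate}
\end{thmA}

In (1) the orientations are chosen by independent fair coin tosses. In (2) a subsequence cannot in general be avoided, since the closed geodesics of a totally geodesic surface meet one another.

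\subsection{Method}

Our symbolic setting resembles that of Ueki \cite{U}, which builds on \cite{McM}. He allows the return map of a Markov section to be undefined on an \emph{escape locus}. He refines the section along the removed knots, so that the Frobenius class can be read from the symbols. A surjectivity lemma then shows that the symbolic loops reach the whole finite group.

Borrowing his term, we refer to the points of a Markov section whose orbit segments run into $Z$ as an escape locus. In \cite{U} the locus and the cuts lie along stable and unstable arcs, and one finite refinement suffices. Our locus is a hypersurface that cuts across both foliations, so we refine infinitely often. This requires three steps.
\begin{enumerate}
\item The cylinders of depth $l$ that come close to the locus must have small measure. We prove that the Margulis measure gives mass $O(s^\beta)$ to the $s$-neighborhood of a smooth curve in a horosphere (Proposition \ref{prop.curves}). The same estimate yields Theorem \ref{thmC}.
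\item The surjectivity lemma must be replaced. The vectors that run into $Z$ within a bounded time in \emph{both} directions have codimension two (Lemma \ref{lem.surj}). Near every other vector we run the argument of Hopf, and we conclude that the lifted flow is mixing.
\item Most closed orbits must have the same Frobenius class as the orbit segments that shadow them. This follows from the first step, and the count then follows from mixing.
\end{enumerate}

\subsection{Organization}

Section \ref{sec.flow} collects the standard facts that we use. Part II proves Theorem \ref{thmA}: Sections \ref{sec.curves} and \ref{sec.escape} contain the first step, Section \ref{sec.lift} the second, and Section \ref{sec.count} the third. Part III proves Theorems \ref{thmC} and \ref{thmD} and ends with questions. The dimension is any integer at least three in Sections \ref{sec.flow}, \ref{sec.curves}, and \ref{sec.simple}, and it is three elsewhere.

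\section{The geodesic flow}\label{sec.flow}

Let $M$ be closed and connected, with curvature between $-b^2$ and $-a^2$, where $0<a\le b$. Let $X$ be its universal cover and $\Gamma$ the deck group. Put $N=T^1M$. We write $\varphi_t$ for the geodesic flow, $\pi$ for the base point map, and $d$ for the Sasaki distance, both on $N$ and on $T^1X$. The endpoints of the geodesic of $v\in T^1X$ are $v^\pm\in\partial X$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{The unstable leaves}

The map $\pi$ identifies the strong unstable leaf $W^u(v)\subset T^1X$ with a horosphere centered at $v^-$. We give the leaf the induced metric $d^u$, and $B(v,R)$ always denotes a ball in this metric. The flip $v\mapsto-v$ defines the stable leaves $W^s(v)$ and their metric $d^s$. For a leaf $W$, the map $(w,t)\mapsto\pi\varphi_tw$ is a diffeomorphism $W\times\R\to X$. Let $P\colon X\to W$ be the first coordinate of its inverse. We use the following facts \cite{HI,HPS}.

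\begin{itemize}
\item[(U1)] For $t\ge0$, the map $\varphi_t$ multiplies the length of a vector tangent to a leaf by a factor between $e^{at}$ and $e^{bt}$.
\item[(U2)] The leaves are smooth and vary continuously in the $C^\infty$ topology. Hence the derivatives of each order of the following maps are bounded independently of the leaf: the maps $\varphi_t$ between leaves for $t\le1$; the map $(w,t)\mapsto\pi\varphi_tw$ and its inverse for bounded $t$. For $t\ge 0$, the Jacobian of $\varphi_{-t}$ varies by a bounded factor on a unit ball of a leaf.
\item[(U3)] There is $C_0\ge1$ such that $d\le C_0d^s$ on stable leaves and the following holds whenever $\Lambda\ge1$ and $\delta$ is small in terms of $\Lambda$. If $d(v_1,v_2)\le\delta$ and $y\in B(v_1,\Lambda\delta)$, then there are $y'\in W^s(y)$ and $|t|\le C_0\delta$ with $d^s(y,y')\le C_0\delta$ and $\varphi_ty'\in B(v_2,C_0\Lambda\delta)$.
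\end{itemize}

The bounds in (U2) for large negative $t$ follow from the chain rule and the contraction in (U1). Property (U3) is the local product structure. Its constant does not depend on $\Lambda$, because the stable and unstable plane fields are continuous: after magnification by $1/\delta$, the leaves of each foliation converge to parallel planes.

Our theorems are invariant under scaling the metric. We therefore assume that the exponential map of each leaf is a chart on balls of radius $10$, with uniform bounds on the derivatives of the chart and of its inverse.

\subsection{The measures}

Let $\mu$ be the measure of maximal entropy on $N$. It is mixing, has full support, and is invariant under the flip. Its conditional measures on the leaves are the Margulis measures $m^u$, which have the following properties \cite{Mar,Ro}.

\begin{itemize}
\item[(M1)] We have $m^u(\varphi_tE)=e^{ht}m^u(E)$. For each $R>0$, the mass $m^u(B(v,R))$ lies between two positive constants that do not depend on $v$.
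\item[(M2)] There is a non-atomic measure $\nu$ on $\partial X$ such that $w\mapsto w^+$ takes each $m^u$ to a measure equivalent to $\nu$. In the coordinates $(v^-,v^+,t)$, the lift of $\mu$ is equivalent to $\nu\times\nu\times dt$.
\item[(M3)] For a Borel set $E\subset N$ with preimage $\wt E\subset T^1X$, we have $\mu(E)\le C\sup_v m^u(\wt E\cap B(v,1))$.
\end{itemize}

Flowing a ball for the times $a^{-1}\log(1/s)$ and $b^{-1}\log(1/s)$ gives
\begin{equation}\label{eq.balls}
c\,s^{h/a}\le m^u(B(v,s))\le C s^{h/b}\qquad(0<s\le1).
\end{equation}

\subsection{The Markov section}

A Markov section provides an irreducible subshift of finite type $(\Sigma,\sigma)$, a positive H\"older roof function $r$, and a continuous map $\Pi$ from the suspension onto $N$ that intertwines the flows; see \cite{Bo} and \cite[Chapter 9]{PP90}. Write $r_n=\sum_{j<n}r\circ\sigma^j$ and $\Fix_n=\{x\mid\sigma^nx=x\}$. Let $[x]_i^j$ be the cylinder of the points that agree with $x$ on the window $[i,j]$. Let $c_x$ be the geodesic segment $\pi\Pi(x,t)$, $0\le t\le r(x)$, reparametrized linearly by $[0,1]$. There are $\theta\in(0,1)$ and $C_*$ with the following properties.

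\begin{itemize}
\item[(S1)] If $y\in[x]_{-l}^l$, then $c_x$ and $c_y$ are pointwise within $C_*\theta^l$, and $|r(x)-r(y)|\le C_*\theta^l$.
\item[(S2)] The function $-hr$ has pressure zero. Let $m$ be its equilibrium state and put $\bar r=\int r\,dm$. Then $\Pi$ is an isomorphism from $(m\times dt)/\bar r$ to $\mu$. The ratio of $m([x]_0^{n-1})$ to $e^{-hr_n(x)}$ is bounded above and below. For $x\in\Fix_n$,
\begin{equation}\label{eq.gibbs}
m([x]_{-k}^{n+k})=(1+O(\theta^k))\,e^{-hr_n(x)}\,m([x]_{-k}^k).
\end{equation}
\item[(S3)] The map $\Pi$ induces a bijection of primitive closed orbits that preserves lengths, after removing from each side a family with $O(e^{h'T})$ members of length at most $T$, where $h'<h$.
\end{itemize}

Formula \eqref{eq.gibbs} holds because $-hr$ is cohomologous to the logarithm of the conditional probability $m(x_0\mid x_1x_2\cdots)$, which is H\"older.

For large $T$, a point $x\in\Fix_n$ with $|r_n(x)-T|\le2$ has $n_0\le n\le n_1$, where the integers $n_0$ and $n_1$ are comparable to $T$.

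\begin{lem}\label{lem.window}
Let $Y\subset\Sigma$ be a union of cylinders on a fixed window of $q$ symbols. Then
\[
\sum_{n\ge q}\ \sum_{x\in\Fix_n\cap Y,\ |r_n(x)-T|\le2}e^{-hr_n(x)}\le C\,m(Y).
\]
\end{lem}

\begin{proof}
Let the window start at $i$. The term of $x$ is at most $C\,m([x]_i^{i+n-1})$, and this cylinder lies in $Y$. For a fixed $n$ the cylinders are disjoint. A point $y$ of such a cylinder satisfies $|r_n(\sigma^iy)-T|\le C$, which holds for boundedly many $n$.
\end{proof}

\part{The escape locus and the lifted flow}

\section{Neighborhoods of curves}\label{sec.curves}

In variable curvature the measure $m^u$ may be singular, and the flow may bend a curve more and more. We show that a curve nevertheless leaves a gap of definite size at a positive proportion of times, and that this forces its neighborhoods to have small measure.

\subsection{Gaps}

Fix $\zeta\in(0,1)$ and a Borel set $E\subset B(v,1)$. An integer $k\ge0$ is a \emph{gap time} of $w\in E$ if $B(\varphi_kw,1)$ contains a ball of radius $\zeta$ that misses $\varphi_kE$.

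\begin{lem}\label{lem.gaps}
If every point of $E$ has at least $n$ gap times, then $m^u(E)\le Ce^{-cn}$, where the constants depend only on $M$ and $\zeta$.
\end{lem}

\begin{proof}
Put $d_k(y,w)=d^u(\varphi_ky,\varphi_kw)$, so that $d_{k+1}\ge e^ad_k$. The ball $B_k(y)=\{w\mid d_k(y,w)<1\}$ has mass comparable to $e^{-hk}$. The sets
\[
V_k=\{y\mid \zeta/2\le d_k(y,E)\le1\}
\]
lie in $B(v,3)$ and have bounded overlap. If $k$ is a gap time of $w$, then the concentric half of the gap shows that $m^u(V_k\cap B_k(w))\ge ce^{-hk}$. We sum over $k$, integrate over $w\in E$, and exchange the integrals:
\[
n\,m^u(E)\le C\sum_k\int_{V_k}e^{hk}m^u(E\cap B_k(y))\,dm^u(y)\le C\int_{B(v,3)}\Theta\,dm^u,
\]
where $\Theta(y)=\sup_ke^{hk}m^u(E\cap B_k(y))\le C$.

If $j\ge k$ and $B_j(y')$ meets $B_k(y)$, then $B_j(y')$ lies in the $d_k$-ball of radius $3$ about $y$, whose mass is at most $Ce^{-hk}$. The Vitali covering argument therefore gives $m^u\{\Theta>\lambda\}\le C\,m^u(E)/\lambda$. Integrating in $\lambda$, we obtain $n\,m^u(E)\le C\,m^u(E)\log(C/m^u(E))$, which is the assertion.
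\end{proof}

\subsection{Sublevel sets}

Write $\|F\|_q=\max_{j\le q}\sup|\nabla^jF|$ for a function $F$ on a ball of a leaf. Fix an integer $q\ge1$ with $3e^{-aq}\le e^{-2b}$.

\begin{lem}\label{lem.sublevel}
There is $\beta_0>0$ such that, for every $F$ on $B(v,2)$ with $\|F\|_q\le1$ and every $s\in(0,1)$, the set
\[
E=\{w\in B(v,1)\mid |F(w)|\le s,\ |\nabla F(w)|\ge s^{1/4}\}
\]
satisfies $m^u(E)\le Cs^{\beta_0}$.
\end{lem}

\begin{proof}
We may assume that $s$ is small. Fix $w\in E$. Let $F_k$ be the function $F\circ\varphi_{-k}$ on $B(\varphi_kw,1)$, and put $H_k=\|F_k\|_q$ and $L_k=\|F_k\|_0$. Since $F_{k+1}=F_k\circ\varphi_{-1}$, the chain rule with (U1) and (U2) gives
\[
H_{k+1}\le e^{-aq}H_k+C\|F_k\|_{q-1}.
\]
We apply the interpolation inequality $\|F_k\|_{q-1}\le\varepsilon H_k+C_\varepsilon L_k$ with a small $\varepsilon$ and obtain
\[
H_{k+1}\le2e^{-aq}H_k+C_1L_k
\]
for a constant $C_1\ge1$. Put $C_2=C_1e^{aq}$, and call $k$ \emph{regular} if $H_k\le C_2L_k$. If $k$ is not regular, then $H_{k+1}\le3e^{-aq}H_k\le e^{-2b}H_k$. In every case $H_{k+1}\le(1+C_1)H_k$.

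Let $n=\lfloor\log(1/s)/2b\rfloor$. For $k\le n$, property (U1) gives
\[
H_k\ge|\nabla F_k(\varphi_kw)|\ge e^{-bk}s^{1/4}\ge s^{3/4}.
\]
Let $R$ be the number of regular times below $n$. Since $H_0\le1$,
\[
s^{3/4}\le H_n\le(1+C_1)^Re^{-2b(n-R)}\le\bigl((1+C_1)e^{2b}\bigr)^Re^{2b}s.
\]
Hence $R\ge c\log(1/s)-C$.

At a regular time $k<n$ we have $|\nabla F_k|\le C_2L_k$ and $L_k\ge s^{3/4}/C_2>2s$. Near a point where $|F_k|$ is almost $L_k$, the ball $B(\varphi_kw,1)$ thus contains a ball of radius $\zeta=1/(16C_2)$ on which $|F_k|\ge L_k/2>s$. So every regular time below $n$ is a gap time of $w$, and Lemma \ref{lem.gaps} applies.
\end{proof}

\subsection{Curves}

A family of smooth maps from $[0,1]$ to leaves is \emph{bounded} if the derivatives of each order are bounded uniformly over the family. The maps need not be immersions.

\begin{prop}\label{prop.curves}
There is $\beta>0$, depending only on $M$, with the following property. For each bounded family there is $C$ such that the $s$-neighborhood of every curve of the family has $m^u$-measure at most $Cs^\beta$ for $0<s\le1$.
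\end{prop}

\begin{proof}
We may assume that $s$ is small. After cutting the curve $\alpha$ into boundedly many pieces, we may also assume that it lies in a ball $B(v,1/2)$. We work in the exponential chart at $v$, and extend $\alpha$ beyond $[0,1]$ with bounds on the finitely many derivatives used below. Put $\omega=s^\kappa$, where $\kappa\in(0,1)$ is chosen at the end.

Consider first the parameters with $|\alpha'|\le\omega$. Fix an integer $k>2b/h$, and divide $[0,1]$ into $\lceil\omega^{-1/k}\rceil$ equal intervals. On each of them, $\alpha'$ is within $C\omega$ of a polynomial $p$ of degree less than $k$. The set $\{|p|\le(C+1)\omega\}$ contains the parameters in question and has at most $k$ components, and $|\alpha'|\le(2C+1)\omega$ on it. The corresponding part of the curve is thus covered by $O(\omega^{-1/k})$ balls of radius $O(\omega)$. By \eqref{eq.balls}, its $s$-neighborhood has measure $O(\omega^{h/2b})$.

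The remaining parameters are covered by $O(1/\omega)$ intervals $I$ of length $c\omega$, each centered at a point where $|\alpha'|>\omega$. Rotate the chart so that $\alpha'$ points along the first axis at the center of $I$. If $c$ is small, the first coordinate $x$ of $\alpha$ has derivative at least $\omega/2$ on the doubled interval. There the second coordinate is a function $y=f(x)$. Multiply $f$ by a cutoff at the scale $\omega^2$ that equals $1$ on $x(I)$. This gives a function $\wt f$ on $\R$ whose $C^q$-norm is $O(\omega^{-q'})$, where $q'$ depends only on $q$. For a small constant $c'$, the function
\[
F=c'\omega^{q'}\bigl(y-\wt f(x)\bigr)
\]
satisfies $\|F\|_q\le1$ on $B(v,2)$, vanishes on $\alpha(I)$, and has $|\nabla F|\ge c''\omega^{q'}$ everywhere.

Choose $\kappa$ with $\kappa q'<1/4$ and $\kappa<\beta_0/2$. Then the $s$-neighborhood of $\alpha(I)$ lies in the set $E$ of Lemma \ref{lem.sublevel}. All the intervals together contribute $O(\omega^{-1}s^{\beta_0})=O(s^{\beta_0/2})$.
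\end{proof}

\begin{rem}
Lemma \ref{lem.gaps} is a version for dynamical balls of the theorem of Koskela and Rohde on mean porous sets \cite{KR}. The treatment of the slow parameters is Yomdin's estimate for near-critical values \cite{Y}. Decay of self-similar measures near hyperplanes is studied in \cite{KLW}. The new point is Lemma \ref{lem.sublevel}, which needs neither conformality nor pinching.
\end{rem}

\section{The escape locus}\label{sec.escape}

In Sections \ref{sec.escape}--\ref{sec.count}, $M$ has dimension three and $Z\subset M$ is a geodesic graph, with preimage $\wt Z\subset X$. For a unit vector $v$, put
\[
D(v)=\min_{0\le t\le1}\dist(\pi\varphi_tv,Z).
\]

\subsection{The size of the locus}

\begin{lem}\label{lem.size}
For every integer $j\ge0$, every $s>0$, and every $\delta\in(0,1]$, the following estimates hold.
\begin{enumerate}
\item $m^u\{w\in B(v,1)\mid D(\varphi_jw)\le s\}\le Cs^\beta$.
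\item $\mu\{D\le s\}\le Cs^\beta$.
\item $\area\{w\in B(v,\delta)\mid D(\varphi_jw)\le s\}\le C\delta^2\,s/\min(1,\delta e^{aj})$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $s\le1$. If $w\in B(v,1)$ and $D(w)\le s$, then $w$ is within $Cs$ of a curve $\alpha=P\circ z$, where $z$ is one of boundedly many geodesic segments of length at most $1$ in $\wt Z$. These curves form a bounded family, so Proposition \ref{prop.curves} gives (1) for $j=0$. For a general $j$, cover $\varphi_jB(v,1)$ with bounded overlap by unit balls centered in it. The set $\{D\le s\}$ has proportion $O(s^\beta)$ in each ball, and the preimages of the balls lie in $B(v,2)$. Now (M1) gives (1), and (M3) gives (2).

For (3) we use that $z$ is a geodesic. Let $V$ be the unit vector field on $X$ that points away from $v^-$. Parametrize $z$ by arc length, and let $u$ be the component of $z'$ orthogonal to $V$. Then $|\alpha'|$ is comparable to $|u|$. We have $(\nabla dP)(V,V)=0$, since the integral curves of $V$ are geodesics on which $P$ is constant. Hence
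\[
|\nabla_t\alpha'|=|(\nabla dP)(z',z')|\le C|u|\le C|\alpha'|.
\]
So $\alpha$ is constant, or its direction turns at a bounded rate. In the second case it consists of boundedly many graphs of slope at most $1$ in rotated charts. In both cases $\{D\le s\}$ occupies a proportion $O(s/R)$ of the area of any ball of radius $R\le1$.

Take $R=\min(1,\delta e^{aj})$, and cover $\varphi_jB(v,\delta)$ with bounded overlap by balls of radius $R$ centered in it. Their preimages lie in $B(v,2\delta)$, and by (U2) the proportions change by a bounded factor under $\varphi_{-j}$. This proves (3).
\end{proof}

By (2), almost every orbit misses $Z$.

\subsection{Safe vectors}

\begin{dfn}
A vector $v$ is \emph{$\lambda$-safe in the future} if $\dist(\pi\varphi_tv,Z)\ge\lambda e^{-at}$ for all $t\ge0$. It is \emph{$\lambda$-safe in the past} if $-v$ is $\lambda$-safe in the future.
\end{dfn}

We need safe vectors in every ball, at a level proportional to the radius. We find one by means of the area, and then pass to $m^u$ at a much smaller scale.

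\begin{prop}\label{prop.safe}
There is $A_0\ge1$ with the following property. For every $A\ge1$ there is $T_0$ such that, for all $v$ and all $\delta\in(0,1]$, the vectors $w\in B(v,\delta)$ that satisfy
\[
\dist(\pi\varphi_tw,Z)\ge\frac{\delta}{A_0}e^{-at}\quad(t\ge0),\qquad
\dist(\pi\varphi_tw,Z)\ge A\delta e^{-at}\quad(t\ge T_0)
\]
form a set of positive $m^u$-measure.
\end{prop}

\begin{proof}
Put $\varepsilon=a\min(1,a\beta/2h)$. By Lemma \ref{lem.size} (3), the set where $D(\varphi_jw)\le\lambda\delta e^{-\varepsilon j}$ occupies a proportion at most $C\lambda e^{-\varepsilon j}$ of the area of $B(v,\delta/2)$. Choose $A_0$ so that these proportions, for $\lambda=2/A_0$ and $j\ge0$, sum to less than $1/2$. Choose an integer $T_0$ so that the same holds for $\lambda=2A$ and $j\ge T_0$. Put $\kappa(t)=1/A_0$ for $t<T_0$ and $\kappa(t)=A$ for $t\ge T_0$. Then some $w_0\in B(v,\delta/2)$ satisfies
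\[
\dist(\pi\varphi_tw_0,Z)\ge2\kappa(t)\,\delta e^{-\varepsilon t}\qquad(t\ge0).
\]

For a large integer $J$, let $B^*$ be the ball of radius $\delta e^{-\varepsilon J}/2A_0$ about $\varphi_Jw_0$. If $\varphi_Jw\in B^*$, then $w\in B(v,\delta)$, and for $0\le t\le J$ the points $\pi\varphi_tw$ and $\pi\varphi_tw_0$ are within $\kappa(t)\delta e^{-\varepsilon t}$. So $w$ satisfies the required inequalities up to the time $J$.

By \eqref{eq.balls} we have $m^u(B^*)\ge ce^{-a\beta J/2}$, with $c$ independent of $J$. By Lemma \ref{lem.size} (1), the points $w'\in B^*$ with $D(\varphi_jw')\le A\delta e^{-a(J+j)}$ for some $j\ge0$ have measure $O(e^{-a\beta J})$. For large $J$ the other points of $B^*$ thus have positive measure, and their images under $\varphi_{-J}$ satisfy the inequalities at all times.
\end{proof}

\section{The lifted flow}\label{sec.lift}

Let $\rho$ map $\pi_1(M-Z)$ onto a finite group $G$. Let $\wh M\to M-Z$ be the corresponding connected Galois cover, and put $\wh N=T^1\wh M$. The measure $\mu$ lifts to a $G$-invariant probability measure $\wh\mu$ on $\wh N$. The geodesic flow lifts along every orbit that misses $Z$, and the lifted flow preserves $\wh\mu$.

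We fix the constants
\[
\Lambda=2C_0A_0,\qquad A_1=2C_0\Lambda,\qquad A=4C_0A_1,
\]
and the time $T_0$ that Proposition \ref{prop.safe} attaches to $A$. Let $O^+$ be the open set of the $v\in N$ such that $\pi\varphi_tv\notin Z$ for $0\le t\le T_0$, and put $O^-=-O^+$.

\subsection{Surjectivity}

The next lemma takes the place of the surjectivity lemma of \cite{McM,U}.

\begin{lem}\label{lem.surj}
The preimage of $O^+\cup O^-$ in $\wh N$ is connected.
\end{lem}

\begin{proof}
The manifold $\wh N$ is connected and has dimension five. A vector that is based off $Z$ and lies outside $O^+\cup O^-$ lifts to a vector tangent to the geodesic between two distinct points of $\wt Z$. Such a vector depends smoothly on the two points and on a time parameter. The complement of the preimage is therefore a closed subset of $\wh N$ of Hausdorff dimension at most three. Such a set does not separate a connected 5-manifold \cite{HW}.
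\end{proof}

\subsection{Ergodicity}

\begin{prop}\label{prop.ergodic}
The lifted flow is ergodic for $\wh\mu$.
\end{prop}

\begin{proof}
Let $f$ be a continuous function on $\wh N$ with compact support. Let $f^+$ and $f^-$ be the upper limits of its forward and backward time averages, each defined where the half orbit misses $Z$. By the theorem of Birkhoff, $f^+=f^-$ almost everywhere. It suffices to show that this function is almost everywhere constant. The measure has full support, and $O^+\cup O^-$ has full measure. By Lemma \ref{lem.surj} and the flip, it is therefore enough to prove that $f^-$ is almost everywhere constant near each point above $O^-$.

\emph{Step 1: asymptotic orbits.} Let $v$ be $\lambda$-safe in the future, and let $w$ be joined to $v$ by a stable path of length less than $\lambda$. At a time $t\ge0$ the path projects to a path in $M$ of length less than $\lambda e^{-at}$, which misses $Z$. Hence the two ends of any lift of the path to $\wh N$ have asymptotic forward orbits, and $f^+$ takes the same value at them. The same holds for $f^-$, unstable paths, and safety in the past.

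Call a geodesic of $X$ \emph{regular} if it misses $\wt Z$ and $f^+=f^-$ on all the orbits of $\wh N$ above its image in $N$. Call $\xi\in\partial X$ \emph{typical} if the geodesic from $\xi$ to $\eta$ is regular for $\nu$-almost every $\eta$. By (M2), almost every $\xi$ is typical.

\emph{Step 2: a net of safe vectors.} Let $U'$ be a small convex ball of $N$ with closure in $O^-$, and let $U$ be the concentric ball of half the radius. Identify $U'$ with one of its lifts to $T^1X$ and with one sheet of $\wh N$ above it. Let $\cP_\delta$ be the set of the $v\in U'$ such that $v$ is $A_1\delta$-safe in the past and $v^-$ is typical.

For small $\delta$, every point $v\in U$ is within $\delta/4$ of $\cP_\delta$. Indeed, apply Proposition \ref{prop.safe} to $-v$ with the radius $\delta/4C_0$. It gives a set of positive measure in the stable ball of that radius about $v$ on which the safety inequality of level $A_1\delta$ holds for the backward times beyond $T_0$. For the backward times up to $T_0$, the distance to $Z$ is bounded below on $U'$, so the inequality holds once $\delta$ is small. By (M2), the set contains a vector with a typical backward endpoint.

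\emph{Step 3: neighbors in the net.} Let $v_1,v_2\in\cP_\delta$ be within $\delta$ of each other and of $U$. By Proposition \ref{prop.safe}, the vectors $y\in B(v_1,\Lambda\delta)$ that are $2C_0\delta$-safe in the future have positive measure. We can thus choose one for which the geodesics from $v_1^-$ and from $v_2^-$ to $y^+$ are both regular. Let $y'$ and $t$ be given by (U3). The geodesic of $y'$ runs from $v_2^-$ to $y^+$. For small $\delta$, all the short paths involved stay in $U'$. Since $\Lambda\delta\le C_0\Lambda\delta<A_1\delta$ and $C_0\delta<2C_0\delta$, Step 1 and regularity give
\[
f^-(v_1)=f^-(y)=f^+(y)=f^+(y')=f^-(y')=f^-(\varphi_ty')=f^-(v_2).
\]

\emph{Step 4: conclusion.} By Step 2, any two points of $\cP_\delta\cap U$ are joined by a chain of neighbors as in Step 3. So $f^-$ is constant on $\cP_\delta\cap U$ for every small $\delta$. These sets increase as $\delta$ decreases. Their union has full measure in $U$, because almost every vector is safe in the past at some positive level, by Lemma \ref{lem.size} (2) and the Borel--Cantelli lemma.
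\end{proof}

\begin{rem}
The comparison of forward and backward averages is due to Hopf \cite{Ho}. The plan of proving local ergodicity off a set of codimension two is that of Sinai and Chernov for dispersing billiards \cite{SC}. Their argument uses a smooth invariant measure, and Proposition \ref{prop.safe} is what allows us to work with $\mu$.
\end{rem}

\subsection{Mixing}

The last step is general; compare \cite{Ru}. We include its short proof.

\begin{prop}\label{prop.mixing}
The lifted flow is mixing for $\wh\mu$.
\end{prop}

\begin{proof}
Let $f\ne0$ be an eigenfunction with eigenvalue $e^{i\lambda t}$. By ergodicity $|f|$ is constant. The product of the $G$-translates of $f$ is then a nonzero eigenfunction of the base flow with eigenvalue $e^{i(\#G)\lambda t}$. Since the base flow is mixing, $\lambda=0$. Thus the lifted flow is weakly mixing.

Let $\mathcal U_t$ be its Koopman operators, and let $\mathcal V$ be a weak limit of $\mathcal U_{t}$ along a sequence $t\to\infty$. For a function $f$, let $f^\sharp$ be the sum of $|f|$ over the fibers of the cover. Then
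\[
|\langle\mathcal U_tf,f'\rangle|\le\langle\mathcal U_tf^\sharp,f'^\sharp\rangle\longrightarrow(\#G)^2\|f\|_1\|f'\|_1,
\]
by the mixing of the base flow. Hence $\mathcal V$ has a bounded kernel. Since $\mathcal V$ commutes with every $\mathcal U_t$, the kernel is invariant under the product flow, and it is constant by weak mixing. As $\mathcal V1=1$, the operator $\mathcal V$ is the projection onto the constants.
\end{proof}

\section{The Chebotarev law}\label{sec.count}

\subsection{The refinements}

The \emph{escape locus} of the section is the set of the $x\in\Sigma$ such that $c_x$ meets $Z$. Let $\cE_l$ be the union of the cylinders on $[-l,l]$ that contain a point $x$ with $\dist(c_x,Z)\le2C_*\theta^l$. These sets decrease with $l$ and contain the escape locus. By (S1), every $y\in\cE_l$ has $\dist(c_y,Z)\le3C_*\theta^l$. Since $r$ is bounded above and away from zero, (S2) and Lemma \ref{lem.size} (2) give
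\begin{equation}\label{eq.El}
m(\cE_l)\le C\theta^{\beta l}.
\end{equation}

A point $x\in\Fix_n$ is \emph{$k$-good} if $\sigma^jx\notin\cE_{k+|j|}$ for all $|j|\le n/2$.

\begin{lem}\label{lem.good}
The sum of $e^{-hr_n(x)}$, over all $n$ and the $x\in\Fix_n$ with $|r_n(x)-T|\le2$ that are not $k$-good, is at most $C\theta^{\beta k}+Ce^{-cT}$.
\end{lem}

\begin{proof}
Put $l_0=\lfloor(n_0-1)/2\rfloor$. The shift permutes $\Fix_n$ and preserves $r_n$ on it. By Lemma \ref{lem.window} and \eqref{eq.El}, the sum is therefore at most
\[
C\sum_{|j|\le n_1}m\bigl(\cE_{\min(k+|j|,\,l_0)}\bigr)\le C\theta^{\beta k}+CT\theta^{\beta l_0}.\qedhere
\]
\end{proof}

\subsection{The count}

\begin{thm}[Precise form of Theorem \ref{thmA}]\label{thm.count}
For every conjugacy class $\cC\subset G$ and every $\eta\in(0,\infty]$,
\[
\#\{\gamma\mid T-\eta<\ell(\gamma)\le T,\ \gamma\cap Z=\emptyset,\ \rho(\gamma)=\cC\}\sim\frac{\#\cC}{\#G}\,(1-e^{-h\eta})\,\frac{e^{hT}}{hT}.
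\]
Moreover, only $O(e^{h'T})$ closed geodesics of length at most $T$ meet $Z$, for some $h'<h$.
\end{thm}

\begin{proof}
A symbolic closed orbit of length within $2$ of $T$ that meets $Z$ contains a point of $\cE_{l_0}$. The last assertion thus follows from Lemma \ref{lem.window}, \eqref{eq.El}, and (S3).

For the first assertion, fix a continuous function $\psi$ supported in $[-1,1]$, and put
\[
S(T)=\sum_n\sum_xr(x)\,e^{-hr_n(x)}\,\psi(r_n(x)-T).
\]
Here $x$ runs through the points of $\Fix_n$ whose geodesic loop of length $r_n(x)$ misses $Z$ and has Frobenius class $\cC$. We show that $S(T)\to(\#\cC/\#G)\int\psi$.

\emph{Step 1: mixing on a cylinder.} Fix a large $k$. Let $Q$ be a cylinder on $[-k,k]$ that is not contained in $\cE_k$, and choose $x_Q\in Q$. The ball $U_Q\subset M$ of radius $2C_*\theta^k$ about $c_{x_Q}(0)$ is convex, misses $Z$, and contains $c_y(0)$ for all $y\in Q$. Join it to the base point of $M-Z$ by a fixed path; this labels the sheets of $\wh M$ above $U_Q$ by the elements of $G$. For almost every $y\in Q\cap\sigma^{-n}Q$, the geodesic segment of $y$ of length $r_n(y)$, closed up inside $U_Q$, defines an element $g_n(y)\in G$. The lift of the segment that starts in the sheet $1$ ends in the sheet $g_n(y)$. We claim that, for every $g\in G$,
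\begin{equation}\label{eq.mix}
\sum_n\int_{Q\cap\sigma^{-n}Q}\psi(r_n(y)-T)\,\mathbf 1[g_n(y)=g]\,dm(y)\longrightarrow\frac{m(Q)^2}{\bar r\,\#G}\int\psi.
\end{equation}

Let $0<\tau<\min r$. Pull the cover back to the suspension, and let $Y_g$ be the lift of the box $Q\times[0,\tau]$ whose bottom lies in the sheet $g$. It has measure $m(Q)\tau/(\bar r\,\#G)$. The measure of the set of the points of $Y_1$ that lie in $Y_g$ at the time $T$ equals $1/(\bar r\,\#G)$ times the left side of \eqref{eq.mix}, with $\psi(t)$ replaced by $\max(\tau-|t|,0)$. This function has integral $\tau^2$, so Proposition \ref{prop.mixing} proves \eqref{eq.mix} for it and for its translates. Piecewise linear approximation gives the general case.

Let $S_k(T)$ be the sum, over all such $Q$ and all $g\in\cC$, of the left side of \eqref{eq.mix} multiplied by $r(x_Q)/m(Q)$. By (S1) and \eqref{eq.El}, the sum $\sum_Qr(x_Q)m(Q)$ tends to $\bar r$ as $k\to\infty$. Hence
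\begin{equation}\label{eq.Sk}
\lim_{k\to\infty}\lim_{T\to\infty}S_k(T)=\frac{\#\cC}{\#G}\int\psi.
\end{equation}

\emph{Step 2: closing the orbits.} For $n>2k$, the set $Q\cap\sigma^{-n}Q$ is the disjoint union of the cylinders $[x]_{-k}^{n+k}$ with $x\in\Fix_n\cap Q$. So $S_k(T)$ is also a sum over periodic points, and we compare it with $S(T)$ term by term.

Let $y\in[x]_{-k}^{n+k}$. For $0\le j<n$, the points $\sigma^jx$ and $\sigma^jy$ agree on $[-l,l]$, where $l=k+\min(j,n-j)$. Hence $|r_n(y)-r_n(x)|\le C\theta^k$, and only the points with $|r_n(x)-T|\le2$ contribute to either sum.

Suppose that $x$ is $k$-good. Then $c_{\sigma^jy}$ is within $C_*\theta^l$ of $c_{\sigma^jx}$, whose distance to $Z$ exceeds $2C_*\theta^l$. The homotopy along short geodesics between the two orbit segments therefore misses $Z$, and its two ends stay in $U_Q$. So $g_n(y)$ lies in the Frobenius class of the loop of $x$. By \eqref{eq.gibbs} and the uniform continuity of $\psi$, the terms of $x$ in $S(T)$ and in $S_k(T)$ differ by at most $\varepsilon_ke^{-hr_n(x)}$, where $\varepsilon_k\to0$. If $x$ is not $k$-good, both terms are $O(e^{-hr_n(x)})$. Lemma \ref{lem.window} with $Y=\Sigma$ and Lemma \ref{lem.good} now give
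\[
\limsup_{T\to\infty}|S(T)-S_k(T)|\le C\varepsilon_k+C\theta^{\beta k}.
\]
Together with \eqref{eq.Sk}, this proves that $S(T)\to(\#\cC/\#G)\int\psi$.

\emph{Step 3: conclusion.} The sum of $r$ over a primitive periodic orbit is its length. The non-primitive orbits and the exceptions of (S3) contribute $o(1)$ to $S(T)$. Hence the measures
\[
\sum_{\gamma\cap Z=\emptyset,\ \rho(\gamma)=\cC}\ell(\gamma)\,e^{-h\ell(\gamma)}\,\delta_{\ell(\gamma)-T}
\]
converge vaguely to $(\#\cC/\#G)\,dt$. Integrating $e^{ht}$ over $(-\eta,0]$ gives the assertion for finite $\eta$. The case $\eta=\infty$ follows, since by \eqref{eq.margulis} the geodesics of length at most $T-\eta$ form a proportion $e^{-h\eta}+o(1)$ of those of length at most $T$.
\end{proof}

\part{Geodesic links and further remarks}

\section{Simple geodesics}\label{sec.simple}

In this section $M$ has any dimension at least three. For an integer $j\ge0$ and $s>0$, let $E_j(s)$ be the set of the $v\in N$ with the following property: for a lift of $v$ to $T^1X$, there are $g\in\Gamma-\{1\}$, $t\in[0,1]$, and $t'\in[-j,1-j]$ with
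\begin{equation}\label{eq.near}
t'\le t,\qquad\dist(\pi\varphi_tv,\ g\,\pi\varphi_{t'}v)\le s.
\end{equation}

\begin{lem}\label{lem.self}
We have $\mu(E_j(s))\le Cs^\beta$, with $C$ independent of $j$.
\end{lem}

\begin{proof}
By (M3), it suffices to bound the $m^u$-measure of the vectors $w\in B(v,1)$ that satisfy \eqref{eq.near}, and we may assume that $s$ is small. Let $2\tau_0$ be the length of a shortest closed geodesic. If $s\le\tau_0$, then \eqref{eq.near} implies $t-t'\ge\tau_0$. The points $\pi\varphi_{t'}w$ under consideration form a set of bounded diameter, so only boundedly many $g$ occur. Fix one.

Let $(w_0,t_0')$ satisfy \eqref{eq.near} with some $t$. On a neighborhood of fixed size of this point, define in the chart at $v$
\[
\Phi(w,t')=P(g\,\pi\varphi_{t'}w)-w.
\]
By (U2), the derivatives of $\Phi$ of each order are bounded independently of $j$. Also $|\Phi|\le Cs$ wherever \eqref{eq.near} holds.

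Write $\partial_w\Phi=L-I$ at $(w_0,t_0')$. For a vector $e$ tangent to the leaf at $w_0$, let $J_e$ be the Jacobi field along the geodesic of $w_0$ that results from moving $w_0$ in the direction $e$. Suppose first that the distance in \eqref{eq.near} is zero. Then $J_{Le}(t)$ is the component of $dg\,J_e(t_0')$ orthogonal to the geodesic, and (U1) gives
\[
|J_{Le}(t)|\le|J_e(t_0')|\le e^{-a\tau_0}|J_e(t)|.
\]
In general the same holds up to an error $O(s)|e|$, since $dP$ is Lipschitz. The norm $e\mapsto|J_e(t)|$ is uniformly equivalent to the given norm. So for small $s$ the map $L-I$ has a uniformly bounded inverse.

By the implicit function theorem, on a neighborhood of fixed size of $(w_0,t_0')$ we have $|w-\alpha(t')|\le C|\Phi(w,t')|$, where the curve $\alpha$ solves $\Phi(\alpha(t'),t')=0$ and belongs to a bounded family. Boundedly many such neighborhoods cover all the pairs $(w,t')$ that satisfy \eqref{eq.near}. The vectors $w$ therefore lie within $Cs$ of boundedly many curves of a bounded family, and Proposition \ref{prop.curves} applies.
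\end{proof}

\begin{thm}[Theorem \ref{thmC}]\label{thm.simple}
For some $h'<h$, only $O(e^{h'T})$ closed geodesics of length at most $T$ are not simple.
\end{thm}

\begin{proof}
By (S3) it suffices to count symbolic orbits. Consider a primitive one, of period $n$ and of length within $2$ of $T$, whose geodesic is not simple. A self-intersection divides the geodesic into two geodesic loops, each of which is nontrivial in $\pi_1(M)$. Take the loop that passes through fewer symbols. For some point $x$ of the orbit and some $0\le i\le n/2$, this loop starts on $c_{\sigma^{-i}x}$ and ends on $c_x$.

Put $l=\lfloor n_0/8\rfloor$, and let $Y_i$ be the union of the cylinders $[x]_{-i-l}^l$ that arise in this way. Their window has $i+2l+1\le n$ symbols. Let $y\in Y_i$ and $0\le u\le r(y)$. By (S1), the vector $\Pi(y,u)$ enters $E_j(2C_*\theta^l)$ after a bounded integer time, for some $j\le C(i+1)$. Hence $m(Y_i)\le C(i+1)\theta^{\beta l}$ by Lemma \ref{lem.self}. We apply Lemma \ref{lem.window} to each $Y_i$ and sum over $i\le n_1$. The number of orbits in question is at most $Ce^{hT}T^2\theta^{\beta l}$. Since $l$ is comparable to $T$, the theorem follows by summing over integers $T$.
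\end{proof}

\section{Chebotarev links of closed geodesics}\label{sec.links}

The following lemma is a case of a theorem of Rademacher \cite{Ra}. In negative curvature its proof is short.

\begin{lem}\label{lem.generic}
For a residual set of negatively curved metrics on a closed 3-manifold, the unoriented closed geodesics are simple and pairwise disjoint.
\end{lem}

\begin{proof}
Each primitive free homotopy class contains exactly one closed geodesic, which depends continuously on the metric in the $C^1$ topology. Fix two such classes, neither equal nor inverse. The condition that their geodesics be simple and disjoint is open, and by the theorem of Baire it suffices to show that it is dense.

The two geodesics have finitely many crossing points, at which the branches have distinct tangent lines. Near these points, replace the branches by nearby disjoint geodesic segments, and join these back to the old curves. The new curves can be taken $C^\infty$-close to the old ones, with curvature vector supported on fixed arcs away from the crossings. Choose a $C^\infty$-small function $f$ whose gradient along the new curves is that curvature vector. The new curves are geodesics for the metric multiplied by $e^{2f}$.
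\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
(1) Take a metric as in Lemma \ref{lem.generic}. List the unoriented closed geodesics $K_1,K_2,\dots$ by length, and orient them at random. Fix $n$, a finite quotient $\rho$ of $\pi_1(M-L_n)$, and a class $\cC$. The events $\rho(K_j)=\cC$ with $j>n$ are independent. By Theorem \ref{thm.count} with $Z=L_n$, their probabilities have Ces\`aro limit $\#\cC/\#G$. The order among geodesics of equal length does not matter, since by \eqref{eq.margulis} the geodesics of length exactly $T$ number $o(e^{hT}/T)$. The strong law of large numbers gives the required density almost surely, and there are only countably many triples $(n,\rho,\cC)$.

(2) Let $K_1$ be a simple closed geodesic, and suppose that $K_1,\dots,K_j$ have been chosen. For $T>\ell(K_j)$, let $\mathcal S_T$ be the set of the simple closed geodesics that miss $L_j$ and have length in $(T,T+1]$. There are finitely many homomorphisms from the groups $\pi_1(M-L_n)$, $n\le j$, onto groups of order at most $j$. By Theorems \ref{thm.count} and \ref{thm.simple}, we can choose $T$ so that $\mathcal S_T$ is nonempty and, for each of these homomorphisms, every class $\cC$ has a proportion within $1/j$ of $\#\cC/\#G$ in $\mathcal S_T$. Choose $K_{j+1}$ uniformly at random in $\mathcal S_T$.

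Condition on $K_1,\dots,K_n$, and fix $\rho$ and $\cC$. The conditional probability of $\rho(K_{j+1})=\cC$, given $K_1,\dots,K_j$, tends to $\#\cC/\#G$. The strong law for bounded martingale differences gives the required density almost surely. Again there are only countably many conditions, so almost every sequence obeys the law.
\end{proof}

\section{Further remarks}

\subsection{Geodesics as places}

Ueki \cite{U2} showed that a Chebotarev link is stably generic, which is the hypothesis of the idelic class field theory of 3-manifolds. By Theorem \ref{thmD}, an oriented closed hyperbolic 3-manifold therefore has such a theory in which all the places are closed geodesics.

\subsection{Two questions}

Our proof of Theorem \ref{thmA} uses mixing without a rate and gives no error term. Does the asymptotic hold with a power saving, once $e^{hT}/hT$ is replaced by the logarithmic integral?

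We have used the compactness of $M$ throughout. Does Theorem \ref{thmA} hold for cusped hyperbolic 3-manifolds? For a hyperbolic knot complement, the closed geodesics would then be equidistributed as curves in $S^3$. A proof would have to handle an escape locus that comes from the cusp, as in \cite{U}, together with the one that comes from $Z$.

\end{document}
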